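# Large Strebel graphs and the (3,2) minimal model: a proof by one residue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charbonnier, Eynard and David showed that the correlation functions of planar Strebel graphs with equal face perimeters converge to the amplitudes of the (3,2) minimal model. We give a short elementary proof. Each correlation function is a single residue, the limit is a second-order Taylor expansion of its denominator, and the limit is identified by differentiating a square. We also prove the extension to every genus, and an asymptotic formula for the planar volumes that is uniform in all the perimeters.

## 1. Introduction

**Previous work.** Theorem 1 below is due to Charbonnier, Eynard and David [CED]. Their main result is the planar case, and they note that their method works in every genus. Starting from Kontsevich's volume formula, their proof invokes three substantial theorems:

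1. the Witten–Kontsevich theorem [W, K], which makes the generating series a KdV tau function;
2. Eynard's theorem [E1], which expresses this tau function, after a resummation of the times, by topological recursion on a spectral curve;
3. the Eynard–Orantin theorem on singular limits of spectral curves [EO, §8].

Later work gives other derivations of topological recursion for related models [BCEG, BZ] and a general theory of its limits [BBCKS]. We know of no earlier proof of Theorem 1 that avoids such machinery.

**What is new.** Section 3 proves the planar theorem, with its constants and an error term, using none of the three theorems. It starts from the two classical formulas (1) and (2) that are also the starting point of [CED]. After that it needs only the binomial series, residues, Leibniz's rule and Taylor's formula. The recursion that defines the limiting amplitudes is verified directly.

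The last two sections are supplements on which the planar proof does not depend. Section 4 treats higher genus, using the first of the three theorems but not the other two. Section 5 gives the limit for a fixed large number of faces. It replaces the separate saddle-point regimes of [CED] by one formula valid for arbitrary perimeters.

**Credit for ingredients.** Closed formulas for planar multi-boundary amplitudes go back to [AJM, MSS], and the Abel transform (7) is standard in that literature. For the Kontsevich model, such formulas were obtained in [GSW] from Schwinger–Dyson equations and Bell polynomial identities; see also [B]. Our contribution is the short derivation, not the existence of a closed formula. The shift in Section 4 is that of Itzykson and Zuber [IZ]. Section 5 uses Harper's method of real zeros, surveyed in [P].

## 2. The statement

### The model

Let $V_{g,m}(L_1,\dots,L_m)$ be the Lebesgue volume of the space of trivalent metric ribbon graphs of genus $g$ with $m$ labelled faces of perimeters $L_i$. Kontsevich's volume formula [K] is

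$$V_{g,m}(L)=2^{2-2g-m}\sum_{d_1+\dots+d_m=3g-3+m}\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g\prod_i\frac{L_i^{2d_i}}{2^{d_i}d_i!},\tag{1}$$

where $\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g=\int_{\overline{\mathcal M}_{g,m}}\prod\psi_i^{d_i}$. In genus zero [W],

$$\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_0=\frac{(m-3)!}{d_1!\cdots d_m!}\qquad\Big(\sum d_i=m-3\Big).\tag{2}$$

By homogeneity we take the common perimeter to be $1$. For $2g-2+n>0$, the correlation functions of [CED] are

$$Z_{g,n}(\mu;L)=\sum_{M\ge0}\frac{\mu^M}{M!}V_{g,n+M}(L_1,\dots,L_n,1,\dots,1),\qquad 
\mathcal F_{g,n}(\mu;p)=\int_{\mathbb R_+^n}e^{-\sum p_iL_i}Z_{g,n}\,dL .$$

By (1), they are the generating series of the observables $\psi_1^{d_1}\cdots\psi_n^{d_n}$.

With $I_k$ the modified Bessel functions, put

$$\varphi(s)=I_0(\sqrt s)=\sum_{d\ge0}\frac{s^d}{4^d\,d!^2},\qquad a(s)=\frac{s\varphi'(s)}{\varphi(s)},\qquad b(s)=sa'(s)=\frac s4-a(s)^2 .$$

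The last equality follows from $(s\partial_s)^2\varphi=s\varphi/4$. For $s>0$, $a$ and $b$ are the mean and variance of $d$ under the weights $s^d/(4^dd!^2)$. So $b>0$, and $a$ increases from $0$ to $\infty$.

Define $u_c=2.58\ldots$ by $a(u_c^2)=1$. Then $s/\varphi(s)$ has positive derivative on $[0,u_c^2)$, and we set $\mu_c=u_c^2/I_0(u_c)$. For $0<\mu<\mu_c$ define $u\in(0,u_c)$, the small parameter $\varepsilon$ and the constant $\kappa>0$ by

$$\mu=\frac{u^2}{I_0(u)},\qquad \varepsilon=u(u_c-u),\qquad \kappa=\frac23\,a'(u_c^2)=\frac{u_c^2-4}{6u_c^2}.$$

### The amplitudes

Consider a curve $x=z^2+\text{const}$, $y=y(z)$, with $y$ odd and $y'(0)\ne0$. Its Eynard–Orantin differentials $w_{g,n}\,dz_1\cdots dz_n$ are defined [EO] by $w_{0,1}=0$, $w_{0,2}=(z_1-z_2)^{-2}$ and

$$w_{g,n+1}(z_0,z_J)=\operatorname*{Res}_{z=0}\frac{dz}{4y(z)(z^2-z_0^2)}\Big[w_{g-1}(z,-z,z_J)+\sum w_{g_1}(z,z_I)\,w_{g_2}(-z,z_{J\setminus I})\Big].$$

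Here $J=\{1,\dots,n\}$ and $2g-1+n>0$. The sum is over $g_1+g_2=g$ and $I\subseteq J$. We omit the second index when it is clear.

For an even Laurent series $G$, the residue of $zG(z)\,dz/(z^2-z_0^2)$ at $0$ is minus the principal part of $G$, evaluated at $z_0$. So, by induction, the definition says that *$w_{g,n+1}(z,z_J)$ is the unique polynomial in $z^{-2}$ without constant term such that*

$$4zy(z)\,w_{g}(z,z_J)+w_{g-1}(z,z,z_J)+\sum w_{g_1}(z,z_I)\,w_{g_2}(z,z_{J\setminus I})=O(z^2).\tag{3}$$

In (3), $w_{0,2}(z,z)$ is read as $1/(4z^2)$, and $w_{0,2}(z,z_j)$ is read as its even part

$$\sum_{d\ge0}(2d+1)\,z^{2d}z_j^{-2d-2}.\tag{4}$$

Indeed the odd parts cancel in pairs, apart from a product of two of them in $w_{0,3}$, and that product is $O(z^2)$.

For $2g-2+n>0$, the function $w_{g,n}$ is a polynomial in the $z_i^{-2}$ divisible by their product. The *amplitude* $F_{g,n}[y]$ is its primitive in each variable, vanishing at $z_i=\infty$. For $g\geq2$ one also sets $F_{g,0}[y]=(2-2g)^{-1}\operatorname{Res}_{0}\Phi\, w_{g,1}\,dz$, where $\Phi'=2zy$.

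As in [CED] and [E2], the **amplitudes $F^*_{g,n}$ of the (3,2) minimal model** are those of the curve

$$x=\xi^2-2,\qquad y=3\xi-\xi^3 .$$

Our $\xi$ is the $-\xi$ of [CED]. Sign conventions for the recursion vary, and ours is the one displayed above.

**Theorem 1.** *Let $2g-2+n>0$ and $0<\mu<\mu_c$. Consider the curve*

$$x=z^2+u^2,\qquad y_\mu(z)=z-\frac\mu2\sum_{k\ge1}\frac{I_k(u)}{(2k-1)!!\,u^k}\,z^{2k-1}.$$

**(a)** *If $z_i>0$ and $p_i=\sqrt{u^2+z_i^2}$, then $\mathcal F_{g,n}(\mu;p)$ converges and equals $F_{g,n}[y_\mu](z)$.*

**(b)** *Put $z=\sqrt\varepsilon\,\xi$. As $\mu\uparrow\mu_c$, locally uniformly in $\xi\in\mathbb C$,*

$$x=u_c^2+\varepsilon(\xi^2-2)+O(\varepsilon^2),\qquad y_\mu=\kappa\varepsilon^{3/2}\big(3\xi-\xi^3+O(\varepsilon)\big).$$

**(c)** *Put $p_i=\sqrt{u^2+\varepsilon\xi_i^2}$ with $\xi_i>0$. As $\mu\uparrow\mu_c$,*

$$\mathcal F_{g,n}(\mu;p)=\big(\kappa\varepsilon^{5/2}\big)^{2-2g-n}\Big(F^*_{g,n}(\xi)+O(\varepsilon)\Big).$$

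*Both sides are polynomials of bounded degree in the $1/\xi_i$, and the estimate holds for each coefficient.*

Since $1-\mu/\mu_c\sim3\kappa\varepsilon^2/u_c^2$, the prefactor in (c) has order $(1-\mu/\mu_c)^{\frac54(2-2g-n)}$. This is the KPZ exponent of pure gravity.

## 3. Proof of the planar theorem

In this section $g=0$ and $n\ge3$. We use the functions

$$P(t)=u^2+t-\mu\varphi(u^2+t),\qquad e_z(t)=(z^2-t)^{-1/2},\qquad f_z(t)=\partial_ze_z(t)=-\sum_{d\ge0}\frac{(2d+1)!!}{2^dd!}\,\frac{t^d}{z^{2d+2}},$$

with the branch $e_z(0)=1/z$. Note that $P(0)=0$ and $P'(0)=1-a(u^2)>0$.

### Step 1. The correlation function is one residue

By (1) and (2),

$$V_{0,m}(L)=\frac{(m-3)!}{2}\,[s^{m-3}]\prod_{i=1}^m\varphi(L_i^2s).\tag{5}$$

Take $u^2<\rho<\min(u_c^2,p_1^2,\dots,p_n^2)$. On the circle $|s|=\rho$ we have $|\mu\varphi(s)|\le\mu\varphi(\rho)<|s|$. With $h(s)=\prod_{i\le n}\varphi(L_i^2s)$, Cauchy's formula and the binomial series give

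$$Z_{0,n}=\frac12\oint\frac{ds}{2\pi i}\,\frac{h(s)}{s^{n-2}}\sum_{M\ge0}\frac{(M+n-3)!}{M!}\Big(\frac{\mu\varphi(s)}s\Big)^M=\frac{(n-3)!}2\oint\frac{ds}{2\pi i}\,\frac{h(s)}{(s-\mu\varphi(s))^{n-2}} .$$

By Rouché's theorem, the only pole inside the circle is $s=u^2$. Termwise integration gives $\int_0^\infty e^{-pL}\varphi(L^2s)\,dL=(p^2-s)^{-1/2}$, with absolute convergence for $|s|<p^2$. Setting $s=u^2+t$, we obtain

$$\boxed{\ \mathcal F_{0,n}(\mu;p)=\frac{(n-3)!}{2}\operatorname*{Res}_{t=0}\frac{e_{z_1}(t)\cdots e_{z_n}(t)}{P(t)^{n-2}}\,dt\ }\tag{6}$$

### Step 2. Every such residue is an amplitude

For a power series $h$ define

$$(Th)(z)=h(0)+2z\int_0^zh'(z^2-v^2)\,dv,\qquad\text{so that}\qquad T\,t^d=\frac{2^dd!}{(2d-1)!!}\,z^{2d}.\tag{7}$$

The second formula is the beta integral. It shows that $-Tf_{z_j}$ is the series (4).

**Lemma.** *Let $Q$ be holomorphic near $0$, with a simple zero there, and let $y=TQ/(2z)$. Then for $n\ge3$*

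$$F_{0,n}[y]=\frac{(n-3)!}{2}\operatorname*{Res}_{t=0}\frac{e_{z_1}\cdots e_{z_n}}{Q^{n-2}}\,dt .$$

*Proof.* Let $R(z_1,\dots,z_n)$ be the right side with each $e$ replaced by $f$. It is a polynomial in the $z_i^{-2}$ divisible by their product. It therefore suffices to show that these functions satisfy (3) with $g=0$.

Fix nonzero $z_j$ for $j\in J$, where $|J|\ge2$, and write $f_j=f_{z_j}$. For small parameters $\alpha_j$, let $r$ be the zero near $0$ of $Q_\alpha=Q-\sum_j\alpha_jf_j$. It is holomorphic in $\alpha$. Writing $\partial_j=\partial/\partial\alpha_j$, we have $\partial_jr=f_j(r)/Q_\alpha'(r)$.

For $z$ in a small annulus about $0$ and $\alpha$ small enough, let $q=\sqrt{z^2-r}$ be the root close to $z$. Put

$$Y=\int_0^{q}Q_\alpha'(z^2-v^2)\,dv=q\int_0^1Q_\alpha'(z^2-q^2v^2)\,dv .$$

The second expression shows that **$Y^2$ extends holomorphically to a neighbourhood of $z=0$, $\alpha=0$**.

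We compute $W_I=2z\,\big(\prod_{j\in I}\partial_j\big)Y\big|_{\alpha=0}$ for $I\subseteq J$. First, $W_\emptyset=2zy$. Next,

$$\partial_jY=-\frac{f_j(r)}{2q}-\int_0^qf_j'(z^2-v^2)\,dv .$$

Hence $W_{\{j\}}=-Tf_j$, which is (4).

This expression for $\partial_jY$ depends on $\alpha$ only through $r$. When we differentiate it in $r$, the two terms containing $f_j'(r)$ cancel, leaving $-f_j(r)/(4q^3)$. Since $f_z(r)=-z/q^3$, we get

$$2z\,\partial_k\partial_jY=\frac{f_z(r)f_j(r)f_k(r)}{2Q_\alpha'(r)}=\frac12\oint\frac{dt}{2\pi i}\,\frac{f_zf_jf_k}{Q_\alpha},$$

where the contour is a fixed small circle about $0$. Now $\partial_lQ_\alpha^{-m}=mf_lQ_\alpha^{-m-1}$, so further differentiation gives $W_I=R(z,z_I)$ whenever $|I|\ge2$.

Finally, apply $\prod_{j\in J}\partial_j$ to $4z^2Y^2$ at $\alpha=0$. By Leibniz's rule and the holomorphy of $Y^2$,

$$\sum_{I\subseteq J}W_I\,W_{J\setminus I}=O(z^2).$$

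The terms $I=\emptyset$ and $I=J$ add up to $4zy\,R(z,z_J)$, so this is exactly (3). ∎

Since $\varphi^{(k)}(u^2)=I_k(u)/(2u)^k$, formula (7) gives $TP=2zy_\mu$. So (6) and the Lemma prove (a).

### Step 3. The limit

We have $u_c^2-u^2=2\varepsilon+O(\varepsilon^2)$ and $s\varphi''/\varphi=a'-a(1-a)/s$. Using $\mu=u^2/\varphi(u^2)$,

$$P'(0)=1-a(u^2)=3\kappa\varepsilon+O(\varepsilon^2),\qquad P''(0)=-\frac{u^2\varphi''(u^2)}{\varphi(u^2)}=-\frac32\kappa+O(\varepsilon).$$

By Taylor's formula, locally uniformly in $t\in\mathbb C$,

$$P(\varepsilon t)=\kappa\varepsilon^2\big(P_*(t)+O(\varepsilon)\big),\qquad P_*(t)=3t-\tfrac34t^2 .\tag{8}$$

Now $y_\mu(z)=\int_0^zP'(z^2-v^2)\,dv$ and $\int_0^\xi P_*'(\xi^2-v^2)\,dv=3\xi-\xi^3$. This proves (b).

In (6), put $z_i=\sqrt\varepsilon\,\xi_i$ and replace $t$ by $\varepsilon t$. Applying (8) on a fixed small circle gives

$$\mathcal F_{0,n}=\varepsilon^{1-n/2}(\kappa\varepsilon^2)^{2-n}\left(\frac{(n-3)!}2\operatorname*{Res}_{t=0}\frac{e_{\xi_1}\cdots e_{\xi_n}}{P_*^{\,n-2}}\,dt+O(\varepsilon)\right).$$

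Only the Taylor coefficients of $\prod e_{\xi_i}$ of order at most $n-3$ contribute, so the estimate holds coefficientwise in the $1/\xi_i$. The prefactor equals $(\kappa\varepsilon^{5/2})^{2-n}$. By the Lemma with $Q=P_*$, the main term is $F^*_{0,n}(\xi)$. This proves (c) and completes the proof of the planar theorem. ∎

### Examples and the perimeter form

The residue gives at once

$$F^*_{0,3}=\frac1{6\xi_1\xi_2\xi_3},\qquad F^*_{0,4}=\frac{1+\sum_i\xi_i^{-2}}{36\,\xi_1\xi_2\xi_3\xi_4}.$$

The same substitution works before the Laplace transform. Fix $\ell_i>0$, and put $L_i=2\ell_i/(u_c-u)$ and $\ell=\sum\ell_i$. The expansion $I_0(w)=e^w(2\pi w)^{-1/2}(1+O(1/w))$ gives

$$\varphi\big(L_i^2(u^2+\varepsilon t)\big)=I_0(uL_i)\,e^{\ell_it}\,(1+O(\varepsilon))$$

for bounded $t$. Step 1 and (8) then yield

$$\frac{Z_{0,n}(\mu;L)}{\prod_iI_0(uL_i)}=\varepsilon(\kappa\varepsilon^2)^{2-n}\big(G_n(\ell)+O(\varepsilon)\big),\qquad G_n(\ell)=\frac{(n-3)!}2\operatorname*{Res}_{t=0}\frac{e^{\ell t}\,dt}{P_*(t)^{n-2}} .\tag{9}$$

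This is the regime of [CED, §5.3.2]. The polynomial $G_n$ is the (3,2) amplitude in the length variables, since

$$F^*_{0,n}(\xi)=\int_{\mathbb R_+^n}G_n(\ell)\prod_i\frac{e^{-\xi_i^2\ell_i}\,d\ell_i}{\sqrt{\pi\ell_i}} .$$

## 4. Higher genus

Part (b) does not involve the genus, so it remains to prove (a) and (c). We use the Witten–Kontsevich theorem in the form of [DVV]; a direct proof with ribbon graphs is in [BCSW]. Write $\tau_I=\prod_{j\in I}\tau_{d_j}$. The theorem states that $\langle\tau_0^3\rangle_0=1$, that $\langle\tau_1\rangle_1=1/24$, and that in all other cases

$$\begin{aligned}(2k+1)!!\,\langle\tau_k\tau_J\rangle_g={}&\sum_{j\in J}\frac{(2k+2d_j-1)!!}{(2d_j-1)!!}\langle\tau_{k+d_j-1}\tau_{J\setminus j}\rangle_g\\&+\frac12\sum_{k_1+k_2=k-2}(2k_1+1)!!\,(2k_2+1)!!\Big[\langle\tau_{k_1}\tau_{k_2}\tau_J\rangle_{g-1}+\sum\langle\tau_{k_1}\tau_I\rangle_{g_1}\langle\tau_{k_2}\tau_{J\setminus I}\rangle_{g_2}\Big].\end{aligned}$$

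Unstable brackets and brackets with a negative index are zero.

For power series $h_i(t)$ define the symmetric multilinear form

$$B_g(h_1,\dots,h_m)=2^{2-2g-m}\sum_d\langle\tau_{d_1}\cdots\tau_{d_m}\rangle_g\prod_i2^{d_i}h_i^{(d_i)}(0).$$

The recursion is then equivalent to

$$4z^2B_g(f_z,h_J)+B_{g-1}(f_z,f_z,h_J)+\sum B_{g_1}(f_z,h_I)\,B_{g_2}(f_z,h_{J\setminus I})=O(z^2).\tag{10}$$

In the sum we read $B_0(f_z)=0$ and $B_0(f_z,h)=-Th$. For $g=1$ and $J=\emptyset$, the middle term is read as $1/(4z^2)$. To check (10), take $h_j=t^{d_j}/(2^{d_j}d_j!)$ and extract the coefficient of $z^{-2k}$.

The cases $k=0$ and $k=1$ are the string and dilaton equations. For $2g-2+m>0$ they read

$$B_g(1,h_1,\dots,h_m)=\sum_jB_g(h_1,\dots,h_j',\dots,h_m),\qquad B_g(t,h_1,\dots,h_m)=(2g-2+m)B_g(h_1,\dots,h_m).$$

**Shifting the origin.** We first work with formal series in $\mu$; note that $u^2\in\mu\,\mathbb R[[\mu]]$. Write $h^{\times M}$ for $M$ copies of $h$. Let $\beta_c(t)=\mu\varphi(c+t)-c$, and consider

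$$H(c)=\sum_{M\ge0}\frac1{M!}B_g\big(e_{p_1}(c+t),\dots,e_{p_n}(c+t),\beta_c^{\times M}\big)\in\mathbb R[[c,\mu]].$$

By (1), $H(0)=\mathcal F_{g,n}$. We have $\partial_c\beta_c=\beta_c'-1$. So $\partial_c$ differentiates each argument in $t$ and subtracts an insertion of $1$. These contributions cancel by the string equation, and $H$ does not depend on $c$.

Take $c=u^2$. Then $\beta_c$ becomes $\beta=t-P$, and

$$\mathcal F_{g,n}=[e_{z_1},\dots,e_{z_n}]_g,\qquad\text{where}\quad[h_1,\dots,h_n]_g=\sum_{M\ge0}\frac1{M!}B_g(h_1,\dots,h_n,\beta^{\times M}).$$

Since $\beta(0)=0$, only terms with $d_1+\dots+d_n\le3g-3+n$ contribute. Hence $[e_{z_1},\dots,e_{z_n}]_g$ is a polynomial in the $1/z_i$, odd in each. For the same reason, $B_0(h_1,h_2,\beta^{\times M})=0$ for $M\ge1$, and $B_0(h_1,\beta^{\times M})=0$ for $M\ge2$.

**Proof of (a).** Apply (10) to the list $(f_{z_1},\dots,f_{z_n},\beta^{\times M})$, divide by $M!$, and sum over $M$. Each stable $B$ becomes a square bracket. By the vanishing just noted, the terms of type $(0,2)$ are unchanged.

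A genus-zero factor containing no $f_{z_j}$ sums to $B_0(f_z,\beta)=-T\beta$. It occurs twice, so it changes the coefficient $4z^2$ into

$$4z^2-2T\beta=2TP=4zy_\mu .$$

Thus the functions $[f_{z_1},\dots,f_{z_n}]_g$ satisfy (3) for $y_\mu$. This proves (a) as a formal identity when $n\ge1$.

For $n=0$, the dilaton equation gives $[t]_g=(2g-2)\mathcal F_{g,0}+[\beta]_g$, that is, $[P]_g=(2g-2)\mathcal F_{g,0}$. By (7), $\operatorname{Res}_{z=0}\Phi(z)f_z(t)\,dz=-P(t)$ coefficientwise in $t$. Hence $\operatorname{Res}_0\Phi\,w_{g,1}\,dz=-[P]_g=(2-2g)\mathcal F_{g,0}$, as required.

For convergence, fix $\mu_0<\mu_c$ and $p_i>u(\mu_0)$. By (3), $F_{g,n}[y]$ is a polynomial in the $1/z_i$, in $1/y'(0)$, and in finitely many Taylor coefficients of $y$. As $y_\mu'(0)=P'(0)>0$, the right side of (a) is analytic in $\mu$ at every point of $[0,\mu_0]$. Its Taylor series at $0$ is $\mathcal F_{g,n}$, which has nonnegative coefficients. By Pringsheim's theorem such a series is singular at its radius of convergence. So the radius exceeds $\mu_0$, and (a) holds at $\mu_0$.

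**Proof of (c).** Write $y_\mu(\sqrt\varepsilon\,\xi)=\kappa\varepsilon^{3/2}\tilde y(\xi)$. Rescaling (3) gives, by induction,

$$F_{g,n}[y_\mu](\sqrt\varepsilon\,\xi)=(\kappa\varepsilon^{5/2})^{2-2g-n}F_{g,n}[\tilde y](\xi).$$

This also holds for $n=0$, because $\Phi$ scales by $\kappa\varepsilon^{5/2}$. By (b), $\tilde y=3\xi-\xi^3+O(\varepsilon)$. The polynomial dependence noted above gives $F_{g,n}[\tilde y]=F^*_{g,n}+O(\varepsilon)$. ∎

## 5. A fixed large number of faces

Formula (5) also gives the planar asymptotics directly, for any number of marked faces, including $0$, $1$ and $2$.

**Theorem 2.** *For $s>0$ and $L_1,\dots,L_{N+3}>0$, put $\nu=\sum_ia(sL_i^2)$ and $\sigma^2=\sum_ib(sL_i^2)$. Then $\sigma^2\ge\nu/2$ and, with an absolute implied constant,*

$$V_{0,N+3}(L)=\frac{N!\,\prod_i\varphi(sL_i^2)}{2s^N\sqrt{2\pi}\,\sigma}\Big(e^{-(N-\nu)^2/(2\sigma^2)}+O(1/\sigma)\Big).$$

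*In particular, for $N\geq 1$ the unique $s$ with $\nu=N$ gives relative error $O(N^{-1/2})$, uniformly in all the perimeters.*

*Proof.* Let $X$ have probability generating function $\zeta\mapsto\prod_i\varphi(sL_i^2\zeta)/\varphi(sL_i^2)$. Its mean is $\nu$ and its variance is $\sigma^2$. By (5), the claimed formula is a local limit theorem for $\Pr(X=N)$.

The classical product formula [Wa, §15.41] is $\varphi(s)=\prod_k(1+s/j_k^2)$, where the $j_k$ are the positive zeros of $J_0$. So $X$ is a sum of countably many independent Bernoulli variables.

Let $|\theta|\le\pi$, and let $\chi$ be the characteristic function of a centred Bernoulli variable of variance $v\le1/4$. Then $|\chi|^2=1-4v\sin^2(\theta/2)$. Hence $|\chi|$ and $e^{-v\theta^2/2}$ are both at most $e^{-2v\theta^2/\pi^2}$. By Taylor's formula, $\chi-e^{-v\theta^2/2}=O(v|\theta|^3)$. Replacing the factors one at a time gives

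$$\big|\mathbb E\,e^{i\theta(X-\nu)}-e^{-\sigma^2\theta^2/2}\big|\le C\sigma^2|\theta|^3e^{-2\sigma^2\theta^2/\pi^2}.$$

The integral of the right side is $O(\sigma^{-2})$, and so is $\int_{|\theta|>\pi}e^{-\sigma^2\theta^2/2}d\theta$. Fourier inversion gives the formula.

Finally, $b(w^2)=\frac12a(w^2)+\frac{w^2}4(\log I_0)''(w)$. The function $I_0(w)=\frac1\pi\int_0^\pi e^{w\cos\theta}d\theta$ is log-convex, so $b\ge a/2$. ∎

Now fix $n\ge0$ and $K$. Take $M$ faces of perimeter $1$ and $n$ faces of perimeters $L_i\le K\sqrt M$, and choose $s=u_c^2$. We have $a(w^2)=wI_1(w)/(2I_0(w))=w/2+O(1)$, and hence $b(w^2)=O(1+w)$. Therefore

$$\nu-N=\frac{u_c}2\sum_{i\le n}L_i+O(1),\qquad\sigma^2=\frac{u_c^2-4}4M+O(\sqrt M).$$

Theorem 2 becomes

$$V_{0,n+M}(L,1,\dots,1)=\frac{(M+n-3)!\;u_c^{6-2n}\prod_{i\le n}I_0(u_cL_i)}{\mu_c^M\sqrt{2\pi(u_c^2-4)M}}\;\exp\Big(-\frac{(\sum L_i)^2}{12\kappa M}\Big)\big(1+O(M^{-1/2})\big).\tag{11}$$

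For $n=0$ this is the volume asymptotics of [CED, §5.1], with the same constant. Theorem 2 also covers all three one-point regimes of [CED, §5.2]. Some prefactors printed there and in their §5.3 differ from those proved in (9) and (11).

Formula (11) is the fixed-area form of the (3,2) amplitude. To see this for $n\ge3$, move the contour defining $G_n$ to the line $t=2+i\theta$, on which $P_*=3+\frac34\theta^2$. Write $(n-3)!\,P_*^{2-n}=\int_0^\infty A^{n-3}e^{-AP_*}dA$ and integrate over $\theta$:

$$G_n(\ell)=\frac{e^{2\ell}}{2\sqrt{3\pi}}\int_0^\infty e^{-3A}\,A^{n-7/2}e^{-\ell^2/(3A)}\,dA .$$

Put $A=\kappa\varepsilon^2M/u_c^2$ and $\ell=\varepsilon\sum L_i/(2u_c)$. The density $A^{n-7/2}e^{-\ell^2/(3A)}$ is then proportional to $M^{n-7/2}e^{-(\sum L_i)^2/(12\kappa M)}$. Up to a constant, this is the leading term of (11) after division by $M!\,\mu_c^{-M}\prod I_0(u_cL_i)$.

## References

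- [AJM] J. Ambjørn, J. Jurkiewicz, Yu. Makeenko, *Multiloop correlators for two-dimensional quantum gravity*, Phys. Lett. B 251 (1990).
- [B] T. Budd, *Irreducible metric maps and Weil–Petersson volumes*, arXiv:2012.11318.
- [BBCKS] G. Borot, V. Bouchard, N. K. Chidambaram, R. Kramer, S. Shadrin, *Taking limits in topological recursion*, arXiv:2309.01654.
- [BCEG] R. Belliard, S. Charbonnier, B. Eynard, E. Garcia-Failde, *Topological recursion for generalised Kontsevich graphs and r-spin intersection numbers*, arXiv:2105.08035.
- [BCSW] J. Bennett, D. Cochran, B. Safnuk, K. Woskoff, *Topological recursion for symplectic volumes of moduli spaces of curves*, arXiv:1010.1747.
- [BZ] T. Budd, B. Zonneveld, *Topological recursion of the Weil–Petersson volumes of hyperbolic surfaces with tight boundaries*, arXiv:2307.04708.
- [CED] S. Charbonnier, B. Eynard, F. David, *Large Strebel graphs and (3,2) Liouville CFT*, arXiv:1709.02709.
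- [DVV] R. Dijkgraaf, H. Verlinde, E. Verlinde, *Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity*, Nucl. Phys. B 348 (1991).
- [E1] B. Eynard, *Recursion between Mumford volumes of moduli spaces*, Ann. Henri Poincaré 12 (2011); and *Intersection numbers of spectral curves*, arXiv:1104.0176.
- [E2] B. Eynard, *Counting Surfaces*, Birkhäuser, 2016.
- [EO] B. Eynard, N. Orantin, *Invariants of algebraic curves and topological expansion*, Commun. Number Theory Phys. 1 (2007).
- [GSW] H. Grosse, A. Sako, R. Wulkenhaar, *Exact solution of matricial $\Phi^3_2$ quantum field theory*, arXiv:1610.00526.
- [IZ] C. Itzykson, J.-B. Zuber, *Combinatorics of the modular group II: the Kontsevich integrals*, Int. J. Mod. Phys. A 7 (1992).
- [K] M. Kontsevich, *Intersection theory on the moduli space of curves and the matrix Airy function*, Comm. Math. Phys. 147 (1992).
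- [MSS] G. Moore, N. Seiberg, M. Staudacher, *From loops to states in two-dimensional quantum gravity*, Nucl. Phys. B 362 (1991).
- [P] J. Pitman, *Probabilistic bounds on the coefficients of polynomials with only real zeros*, J. Combin. Theory Ser. A 77 (1997).
- [W] E. Witten, *Two-dimensional gravity and intersection theory on moduli space*, Surveys in Differential Geometry 1 (1991).
- [Wa] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
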